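\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{example}{\bf Example}
\newtheorem{remark}{Remark}

\newcommand{\loc}{{\rm loc}}

\begin{document}

\title{Sharp solvability for singular SDEs via relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kinzebulatov and Sem\"{e}nov proved that an SDE with additive noise and time-dependent form-bounded drift has a martingale solution from every initial point whenever the form-bound is below the critical value $4$. Their argument rests on De Giorgi's iterations in $L^p$. We give a short proof of this theorem, under the same hypotheses, with no iterations and no $L^p$ theory. It consists of one differential inequality for the entropy relative to the heat kernel, followed by a compactness argument.
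\end{abstract}

\maketitle

\section{Introduction and main result}

How singular can a Borel vector field $b:[0,\infty[ \times \mathbb R^d \rightarrow \mathbb R^d$ be if the stochastic differential equation (SDE)
\begin{equation}
\label{sde}
dX_t=-b(t,X_t)dt + \sqrt{2}dB_t, \quad X_0=x,
\end{equation}
driven by a $d$-dimensional Brownian motion $B_t$, is to have a solution for every $x \in \mathbb R^d$? Beyond the Lebesgue scale, for which we refer to Krylov-R\"{o}ckner \cite{KR} and R\"{o}ckner-Zhao \cite{RZ}, the answer depends on the magnitude of the singularities as well as on their order.

\begin{example}
\label{ex}
Let $d \geq 3$ and $b(y)=\sqrt{\delta}\frac{d-2}{2}|y|^{-2}y$. Once $\delta$ exceeds $4$, this drift is able to pull the process into the origin. Once $\delta$ exceeds $4(\frac{d}{d-2})^2$, no weak solution starts from the origin. See \cite{BFGM} and \cite[Example 1]{KiS1}.
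\end{example}

By Hardy's inequality, this drift belongs to the following class, with the same $\delta$ and with $g=0$. Throughout, $\langle f\rangle:=\int_{\mathbb R^d}f\,dy$ and $\|f\|_2:=\langle |f|^2\rangle^{1/2}$.

\begin{definition}
\label{def1}
Let $\delta>0$. We write $b \in \mathbf{F}_\delta$, and call $b$ form-bounded, if $|b| \in L^2_{\loc}([0,\infty[ \times \mathbb R^d)$ and, for some $0 \leq g \in L^1_{\loc}([0,\infty[)$, every $\xi \in C_c^\infty([0,\infty[ \times \mathbb R^d)$ satisfies
$$
\int_0^\infty \|b(t)\xi(t)\|_2^2\,dt \leq \delta \int_0^\infty \|\nabla \xi(t)\|_2^2\,dt + \int_0^\infty g(t)\|\xi(t)\|_2^2\,dt.
$$
\end{definition}

The condition $\delta<4$ goes back to the $L^p$ theory of the operator $-\Delta+b\cdot\nabla$, see Kovalenko-Sem\"{e}nov \cite{KS} and Sem\"{e}nov \cite{S}. Weak solutions to \eqref{sde} were constructed by Kinzebulatov-Madou \cite{KM} for $\delta<d^{-2}$. The whole range $\delta<4$ was reached by Kinzebulatov-Sem\"{e}nov \cite{KiS1}, and it is their theorem that we reprove here.

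\begin{theorem}[{\cite[Theorem 1]{KiS1}}]
\label{thm1}
Assume that $d \geq 3$ and $b \in \mathbf{F}_\delta$ with $\delta<4$. Then \eqref{sde} has a martingale solution for each initial point $x \in \mathbb R^d$.
\end{theorem}

The proof in \cite{KiS1} bounds the supremum of solutions to an inhomogeneous Kolmogorov equation. This takes an $L^p$ energy inequality for truncations, De Giorgi's iterations, and a weighted estimate that turns local bounds into global ones. De Giorgi's method also underlies the subsequent work on particle systems \cite{Ki2} and on Feller semigroups \cite{KiS3}.

We work with the forward equation instead. For a smooth drift, let $\rho(t)$ be the density of $X_t$, and let $H(t)$ and $J(t)$ be its entropy and Fisher information relative to the law of $x+\sqrt{2}B_t$. The analytic part of the proof is contained in the three inequalities
$$
H' \leq -\frac12 J+\frac12\langle |b|^2\rho\rangle, \qquad
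\langle |b|^2\rho\rangle \leq \frac{\delta}{4}\Bigl(J+\frac dt\Bigr)+g, \qquad
H \leq tJ.
$$
The first is entropy dissipation, the second is form-boundedness tested on $\sqrt{\rho}$, and the third is the Gaussian logarithmic Sobolev inequality. The first two leave a negative multiple of $J$ exactly when $\delta<4$. They also leave a multiple of $1/t$, which is not integrable at $0$; this is the cost of starting from a point. We remove it by multiplying $H$ by a small power $t^\alpha$. The third inequality absorbs the term in which the derivative falls on $t^\alpha$.

Entropy has been used in this area before. The closest result is Nash's entropy and moment bound \cite{N} in the form established for $b \in \mathbf F_\delta$, $\delta<4$, in \cite{S} and \cite[Sect.\,3.1, 3.2]{KiS2}. There one first derives an $L^p \rightarrow L^\infty$ estimate from the $L^p$ energy inequality, Nash's inequality and an extrapolation lemma, and then estimates the entropy and the moment against each other. For divergence-free drifts, Feng-Zhao \cite[Sect.\,2.1]{FZ} carry out the last step with a time-weighted entropy, again starting from an upper bound on the kernel. Our argument needs neither a uniform kernel bound nor a moment bound.

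Controlling a singular drift by the Fisher information is an idea used by Fournier-Hauray-Mischler \cite{FHM} and Cattiaux \cite[Sect.\,3]{C} for initial laws of finite entropy. Entropy relative to the heat kernel, combined with the logarithmic Sobolev inequality, is familiar from the study of self-similar asymptotics, see e.g.\,Gallay-Wayne \cite{GW}. An exponential Orlicz space, which plays a role dual to that of the entropy, was used for $\delta=4$ by Kinzebulatov \cite{Ki1}. What we add is the observation that the three inequalities above, with the weight $t^\alpha$, suffice for a Dirac initial law and all $\delta<4$. The subsequent construction by approximation and tightness follows the usual scheme, cf.\,\cite{RZ,KiS1}.

\section{Proof of Theorem \ref{thm1}}

The class $\mathbf F_\delta$ is invariant under translations in space, so we take $x=0$. We use Definition \ref{def1} in the following form: for a.e.\,$t>0$,
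\begin{equation}
\label{fb}
\|b(t)\psi\|_2^2 \leq \delta\|\nabla \psi\|_2^2+g(t)\|\psi\|_2^2 \quad \text{ for all } \psi \in W^{1,2}(\mathbb R^d).
\end{equation}
To obtain it, take $\xi(t,y)=\chi(t)\psi(y)$, where $\chi \in C_c^\infty(]0,\infty[)$ is arbitrary and $\psi$ runs over a countable subset of $C_c^\infty(\mathbb R^d)$ that is dense in $W^{1,2}$. This gives \eqref{fb} for these $\psi$ outside a single null set of times, and Fatou's lemma extends it to all $\psi$.

\subsection{Entropy relative to the heat kernel}
\label{ent_sect}

Put
$$
\gamma(t,y):=(4\pi t)^{-\frac d2}e^{-\frac{|y|^2}{4t}}, \qquad \alpha:=\frac{4-\delta}{16} \in \Bigl]0,\frac14\Bigr[.
$$
We need Gross' logarithmic Sobolev inequality, rescaled to the Gaussian $\gamma(t)$.

\begin{lemma}[\cite{G}]
\label{lsi}
If $t>0$, $f \in C^1(\mathbb R^d)$ and $\langle f^2\gamma(t)\rangle=1$, then
$$
\langle (f^2\log f^2)\gamma(t)\rangle \leq 4t\langle |\nabla f|^2\gamma(t)\rangle.
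$$
\end{lemma}

In this subsection, $b \in C_c^\infty(]0,\infty[ \times \mathbb R^d,\mathbb R^d)$ satisfies \eqref{fb} with $\delta<4$. By the classical theory (see e.g.\,\cite{F}), the solution $X_t$ to \eqref{sde} has a density $\rho(t,y)$, smooth for $t>0$, and
\begin{equation}
\label{fp}
\partial_t\rho=\Delta\rho+{\rm div}\,(b\rho), \qquad \rho=\gamma \text{ for small } t.
\end{equation}
Two qualitative facts justify the computation below. First, ${\rm div}\,(b\rho)$ is in $C_c^\infty$, so by Duhamel's formula $\rho$ and its derivatives decay faster than any power of $|y|$, locally uniformly in $t>0$. Second, $L:=\sup \gamma^{-1}|{\rm div}\,(b\gamma)|$ is finite, and $e^{-Lt}\gamma$, $e^{Lt}\gamma$ are a subsolution and a supersolution to \eqref{fp}. Hence $e^{-Lt}\gamma \leq \rho \leq e^{Lt}\gamma$ by the maximum principle. The constant $L$ will not enter any estimate. Set
$$
h:=\frac{\rho}{\gamma}, \qquad w:=\log h, \qquad H(t):=\langle \rho w\rangle \geq 0, \qquad J(t):=\langle \rho|\nabla w|^2\rangle.
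$$

\begin{proposition}[Entropy inequality]
\label{ent_prop}
For every $T>0$,
\begin{equation}
\label{ent}
H(T)+\alpha\int_0^T \Bigl(\frac tT\Bigr)^\alpha J(t)\,dt \leq \frac{d}{2\alpha}+\frac12\int_0^T g(t)\,dt.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{ent_prop}]
1.~For any first-order derivative $\partial$ in $t$ or $y$ we have $\partial(\rho w)=(1+w)\partial\rho-h\,\partial\gamma$, which decays rapidly in $y$. Since $\nabla\rho-h\nabla\gamma=\rho\nabla w$, equation \eqref{fp} and the heat equation for $\gamma$ give
$$
(\partial_t-\Delta)(\rho w)=-\rho|\nabla w|^2+(1+w)\,{\rm div}\,(b\rho).
$$
Integrating over a ball and letting its radius tend to infinity, we find that $J$ is finite and
\begin{equation}
\label{i1}
H'=-J-\langle \rho\, b\cdot\nabla w\rangle \leq -\frac12J+\frac12\langle |b|^2\rho\rangle.
\end{equation}

2.~We have $\sqrt{\rho}\,\nabla w=2\nabla\sqrt{\rho}+\frac{y}{2t}\sqrt{\rho}$, so $\sqrt\rho \in W^{1,2}$. Expanding the square and using $\langle y\cdot\nabla\rho\rangle=-d$, we get
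$$
J=4\|\nabla\sqrt{\rho}\|_2^2-\frac dt+\frac{\langle |y|^2\rho\rangle}{4t^2} \geq 4\|\nabla\sqrt{\rho}\|_2^2-\frac dt.
$$
Thus \eqref{fb} with $\psi=\sqrt{\rho(t)}$ yields, for a.e.\,$t$,
\begin{equation}
\label{i2}
\langle |b|^2\rho\rangle \leq \frac\delta4\Bigl(J+\frac dt\Bigr)+g.
\end{equation}

3.~By \eqref{i1} and \eqref{i2}, $H' \leq -2\alpha J+\frac{d}{2t}+\frac g2$. By Lemma \ref{lsi} with $f=\sqrt{h}$, $H \leq tJ$. Therefore
$$
(t^\alpha H)'=t^\alpha\Bigl(H'+\frac{\alpha}{t}H\Bigr) \leq t^\alpha\Bigl(-\alpha J+\frac{d}{2t}+\frac g2\Bigr).
$$
Since $H=0$ for small $t$, integrating over $]0,T]$ and dividing by $T^\alpha$ gives \eqref{ent}.
\end{proof}

\begin{proposition}
\label{drift_prop}
Let $\mathsf f$ be a Borel vector field that satisfies \eqref{fb} with the same $\delta$ and with a function $g_{\mathsf f} \geq 0$ in place of $g$. If $\int_0^Tg \leq M$ and $\int_0^T g_{\mathsf f} \leq M$, then
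$$
\int_0^T\langle |\mathsf f|^{\frac32}\rho\rangle\,dt \leq C,
$$
where $C$ depends only on $d$, $\delta$, $T$, $M$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{drift_prop}]
Considering separately $|\mathsf f| \geq t^{-2\alpha}$ and $|\mathsf f|<t^{-2\alpha}$, we see that $|\mathsf f|^{3/2} \leq t^\alpha|\mathsf f|^2+t^{-3\alpha}$. Step 2 above gives \eqref{i2} with $\mathsf f$, $g_{\mathsf f}$ in place of $b$, $g$, so
$$
\langle |\mathsf f|^{\frac32}\rho\rangle \leq t^\alpha\Bigl(J+\frac dt+g_{\mathsf f}\Bigr)+t^{-3\alpha}.
$$
Now integrate, using \eqref{ent} and $0<3\alpha<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $\omega_t$ be the coordinate process on the space $C([0,\infty[,\mathbb R^d)$ with the topology of locally uniform convergence, and let $\mathcal B_t:=\sigma(\omega_s \mid s \leq t)$.

\begin{definition}
\label{def2}
By a martingale solution to \eqref{sde} we mean a probability measure $\mathbb P$ on this space, with expectation $\mathbb E$, such that

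1) $\omega_0=x$ almost surely;

2) $\mathbb E\int_0^T|b(t,\omega_t)|dt<\infty$ for all $T>0$;

3) $\varphi(\omega_t)-\varphi(x)+\int_0^t(-\Delta\varphi+b\cdot\nabla\varphi)(r,\omega_r)dr$ is a $\mathcal B_t$-martingale whenever $\varphi \in C_c^2(\mathbb R^d)$.
\end{definition}

(Restricting to $0 \leq t \leq 1$ gives a solution in the sense of \cite{KiS1}.)

Now let $b$ be any vector field in $\mathbf F_\delta$, $\delta<4$. Extend $b$ and $g$ by zero to $t<0$. For $n \geq 2$, let $\eta_n \geq 0$ be a smooth mollifier on $\mathbb R^{1+d}$ supported in the ball of radius $1/n$, and put
$$
b_n:=\eta_n \ast \bigl(\mathbf 1_{[2/n,\,n] \times B(0,n)}\,b\bigr), \qquad g_n(t):=\iint \eta_n(s,z)g(t-s)\,ds\,dz.
$$
Then $b_n \in C_c^\infty(]0,\infty[ \times \mathbb R^d,\mathbb R^d)$ and $b_n \rightarrow b$ in $L^2_{\loc}$. By Jensen's inequality and \eqref{fb},
$$
\|b_n(t)\psi\|_2^2 \leq \iint\eta_n(s,z)\|b(t-s)\psi(\cdot+z)\|_2^2\,ds\,dz \leq \delta\|\nabla\psi\|_2^2+g_n(t)\|\psi\|_2^2,
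$$
and $\int_0^Tg_n \leq \int_0^{T+1/n}g$. So Section \ref{ent_sect} applies to each $b_n$.

Let $X^n$ solve \eqref{sde} with drift $b_n$. Denote its law by $\mathbb P^n$, and the density of $X^n_t$ by $h_n(t)\gamma(t)$. Given $T>0$, let $\mu$ be the finite measure $\gamma\,dt\,dy$ on $]0,T] \times \mathbb R^d$. Propositions \ref{ent_prop} and \ref{drift_prop} provide a constant $K=K(T)$ such that, for all $m$ and $n$,
\begin{equation}
\label{bounds}
\int (h_n\log h_n+1)\,d\mu \leq K, \qquad \int\bigl(|b|+|b_m|\bigr)^{\frac32}h_n\,d\mu \leq K.
\end{equation}
These two bounds are all that we use from now on.

\smallskip

1.~\textit{Tightness.} Write $X^n_t=\sqrt2B_t-A^n_t$. By H\"{o}lder's inequality,
$$
|A^n_t-A^n_s| \leq |t-s|^{\frac13}\biggl(\int_0^T|b_n(r,X^n_r)|^{\frac32}dr\biggr)^{\frac23}, \qquad s,t \in [0,T],
$$
and the integral has expectation at most $K$. By Chebyshev's inequality and the Arzel\`{a}-Ascoli theorem, the laws of $A^n$, and hence those of $X^n$, are tight in $C([0,T],\mathbb R^d)$. Since $T$ is arbitrary, after passing to a subsequence we have $\mathbb P^n \rightarrow \mathbb P$ weakly on $C([0,\infty[,\mathbb R^d)$. Clearly, $\mathbb P$ satisfies 1).

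\smallskip

2.~\textit{Convergence of the drifts.} Fix $T$, and put $v_m:=|b-b_m|$, $\varepsilon_m:=\sup_n\int v_mh_n\,d\mu$. We claim that
\begin{equation}
\label{conv}
\lim_m\varepsilon_m=0 \qquad \text{ and } \qquad \mathbb E\int_0^Tv_m(t,\omega_t)dt \leq \varepsilon_m.
\end{equation}
Since $h_n\log h_n+1 \geq 0$, the first bound in \eqref{bounds} gives
\begin{equation}
\label{ui}
\int_{\{h_n>N\}}h_n\,d\mu \leq \frac{K}{\log N}, \qquad N>1.
\end{equation}
For $R>0$ we have $v_m \leq R^{-1/2}v_m^{3/2}+v_m\wedge R$. Splitting the integral of $(v_m \wedge R)h_n$ over $\{h_n>N\}$ and $\{h_n \leq N\}$, we obtain
$$
\varepsilon_m \leq \frac{K}{\sqrt R}+\frac{RK}{\log N}+N\int (v_m\wedge R)\,d\mu.
$$
The last integral tends to $0$ as $m \rightarrow \infty$, because $v_m \rightarrow 0$ in $\mu$-measure. Letting $m$, then $N$, then $R$ tend to infinity proves the first claim.

By \eqref{ui}, the sequence $\{h_n\}$ is uniformly integrable. By the Dunford-Pettis theorem, a subsequence converges weakly in $L^1(\mu)$ to some $h_\infty \geq 0$. Together with $\mathbb P^n \rightarrow \mathbb P$, this gives
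$$
\mathbb E\int_0^TF(t,\omega_t)dt=\int Fh_\infty\,d\mu
$$
for bounded continuous $F$, and therefore for all Borel $F \geq 0$. The weak convergence in $L^1(\mu)$ also gives $\int(v_m\wedge R)h_\infty\,d\mu \leq \varepsilon_m$. Letting $R \rightarrow \infty$ proves the second claim. Since $b_m$ is bounded, \eqref{conv} implies 2).

\smallskip

3.~\textit{The martingale property.} Let $\varphi \in C_c^2$, $0 \leq s<t \leq T$, and let $G$ be a bounded continuous $\mathcal B_s$-measurable function of the path. For a vector field $\mathsf f$, put
$$
\Phi[\mathsf f]:=G(\omega)\biggl(\varphi(\omega_t)-\varphi(\omega_s)+\int_s^t(-\Delta\varphi+\mathsf f\cdot\nabla\varphi)(r,\omega_r)dr\biggr).
$$
To verify 3), it suffices to show that $\mathbb E\,\Phi[b]=0$. By It\^{o}'s formula, $\mathbb E^n\Phi[b_n]=0$. Hence
$$
|\mathbb E^n\Phi[b_m]| \leq c\,(\varepsilon_m+\varepsilon_n), \qquad c:=\|G\|_\infty\|\nabla\varphi\|_\infty.
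$$
The function $\Phi[b_m]$ is bounded and continuous, so letting $n \rightarrow \infty$ gives $|\mathbb E\,\Phi[b_m]| \leq c\,\varepsilon_m$. Then, by \eqref{conv}, $|\mathbb E\,\Phi[b]| \leq 2c\,\varepsilon_m \rightarrow 0$. Theorem \ref{thm1} is proved. \qed

\begin{remark}
1.~The hypothesis $d \geq 3$ was not used.

2.~Relative entropy is lower semicontinuous under weak convergence. So, by \eqref{ent}, for every $t>0$ the law of $\omega_t$ under $\mathbb P$ has a density, and its entropy relative to the law of $x+\sqrt2B_t$ is at most
$$
\frac{8d}{4-\delta}+\frac12\int_0^tg(s)\,ds.
$$

3.~De Giorgi's method gives more than Theorem \ref{thm1}. In \cite{KiS1} it also yields supremum bounds for the Kolmogorov equation, and accommodates an additional, more singular drift under a condition on its divergence. We do not address these results here.
\end{remark}

\end{document}
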